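# A first-order transition in place of the elastic tricritical point in the Landau model of CuGeO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau free energy that describes the elastic anomalies of CuGeO₃ is taken as the Hamiltonian of a three-dimensional lattice, and its partition function is evaluated with controlled errors in the limit of weak fluctuations, $T\to0$. Landau theory gives a continuous transition when the strain-corrected quartic coefficient $B'$ is positive, and a tricritical point at $B'=0$. It is proved that the transition is instead first order for $0<B'\le|\ln T|^{-p}$, with $p$ a constant. With a sixth-order term, it is also first order at the Landau tricritical point itself. The elastic anisotropy is arbitrary, provided that no principal spontaneous strain vanishes. Asymptotically exact expressions are obtained for the transition point, the strain discontinuity and the equation of state.

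## I. INTRODUCTION

The dimerization of CuGeO₃ is accompanied by a strongly anisotropic spontaneous strain [1]. Plumer [2] accounted for the resulting anomalies with a Landau free energy in which the O displacements follow a single Cu amplitude $\rho$, whose square couples to the strain. In this description the order of the transition is decided by the sign of an effective quartic coefficient $B'$. The suggestion [3] that elastic coupling brings $B'$ close to zero, and so produces tricritical behavior, was opposed in Ref. 2 on the basis of fitted parameters. A nearly tricritical interpretation of the data was later put forward again [4].

Fluctuations have long been expected to change this criterion. Larkin and Pikin [5] showed that an isotropic solid has a first-order transition if the specific heat of the rigid lattice is assumed to diverge. Anisotropic media have been studied by the $\epsilon$ expansion [6,7], and the isotropic problem more recently by a truncated functional renormalization group [8]. Closest to the present work is that of Levanyuk, Minyukov and Vallade [9]. They found in lowest-order perturbation theory that shear rigidity generates a term $-|\rho|^3$ near a tricritical point, much like the one familiar from superconductors [10]. Rigorous treatments have concerned models with independent bond lengths [11,12], which lack the long-range forces caused by shear. To my knowledge, no proof has been published for a three-dimensional crystal with shear rigidity.

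Such a proof is given here. No critical exponent is assumed and no expansion is truncated without a bound on the remainder. The cubic term of Ref. 9 is shown to be asymptotically exact, for any elastic anisotropy, over the whole range in which it can be expected to hold, apart from logarithms. The method is the variational approach of Barashkov and Gubinelli [13]. The additional difficulties are a long-range vertex and a large amplitude whose sign may vary in space.

The model is the coupled free energy of Ref. 2, with constant coefficients $K_\mu$, a gradient energy, and an optional sixth-order term $B_6\ge0$:

$$
H=\sum_x\Big[\tfrac12\sum_{i=1}^3J_i(\nabla_i\rho)^2+A\rho^2+\tfrac12B\rho^4+\tfrac13B_6\rho^6+\tfrac12\,e\cdot C\cdot e+(K\cdot e)\rho^2\Big].\tag{1}
$$

The sum is over a periodic $\ell\times\ell\times\ell$ lattice with $N=\ell^3$ sites, $\nabla_i$ is the forward difference, and $J_i>0$. The elastic tensor $C$ is positive definite. The strain is $e=e^0+\mathrm{sym}\,\nabla\mathbf u$. The crystal is free, so that the uniform strain $e^0$ is integrated over, along with $\mathbf u$ and $\rho$, with weight $e^{-H/T}$. The coefficient $A$ is varied at fixed $T$, as it would be by an applied stress.

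## II. LANDAU FREE ENERGY

### A. Elastic coupling

With $s=C^{-1}$ the compliance, define

$$
e^*=sK,\qquad B'=B-K\cdot s\cdot K .\tag{2}
$$

The last two terms of (1) equal $\frac12|e+e^*\rho^2|_C^2-\frac12(K\cdot s\cdot K)\rho^4$, where $|e|_C^2=\bar e\cdot C\cdot e$. The integral over the strain is Gaussian. It leaves an energy $\frac12w(q)$ times the squared modulus of each Fourier component of $\rho^2$ [14], where $w(0)=0$ and

$$
w(q)=\min_{\mathbf u\in\mathbb C^3}\big|e^*-\mathrm{sym}(\mathbf d\otimes\mathbf u)\big|_C^2,\qquad d_j=e^{iq_j}-1\quad(q\ne0).\tag{3}
$$

An overline will denote a site average, and $(f,h)=\overline{fh}$. Put $\rho=\sqrt T\phi$ and $R=\overline{\phi^2}$. Up to a constant, the weight of $\phi$ is $e^{-N\mathcal H}$ with

$$
\mathcal H=\tfrac12(\phi,D\phi)+AR+\tfrac12T(\phi^2,b\phi^2)+\tfrac13T^2B_6\overline{\phi^6}.\tag{4}
$$

Here $D$ and $b$ are the Fourier multipliers $D(k)=\sum_i2J_i(1-\cos k_i)$ and $b(q)=B'+w(q)$.

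It is assumed that $\det e^*\neq0$. Since $\mathrm{sym}(\mathbf d\otimes\mathbf u)$ has rank at most two, it annihilates some unit vector, and therefore

$$
w(q)\ge w_-\equiv C_{\min}e_{\min}^2>0\qquad(q\neq0).\tag{5}
$$

$C_{\min}$ is the least eigenvalue of $C$, and $e_{\min}$ is the least modulus of an eigenvalue of $e^*$. Every nonuniform variation of $\rho^2$ thus has a finite stiffness, however small $B'$ may be.

The function $w$ is even in $q$. It is also smooth and homogeneous of degree zero in $\mathbf d\ne0$. Its derivatives of order $j$ are consequently bounded by const $\times|q|^{-j}$, and $w(q)-w_0(q)$ is of order $|q|$, where

$$
w_0(\mathbf n)=K\cdot s\cdot K-(K\mathbf n)\cdot\Lambda^{-1}(K\mathbf n),\qquad\Lambda_{ik}=C_{ijkl}n_jn_l .\tag{6}
$$

### B. Equilibrium properties

The anisotropy enters the discontinuity through one positive number,

$$
\gamma=\frac{2}{3\pi\sqrt{J_1J_2J_3}}\int_{|\mathbf n|=1}\frac{d\mathbf n}{4\pi}\;w_0\Big(\frac{n_1}{\sqrt{J_1}},\frac{n_2}{\sqrt{J_2}},\frac{n_3}{\sqrt{J_3}}\Big)^{3/2}.\tag{7}
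$$

With $\int$ the normalized integral over the Brillouin zone, let $c_0=\int1/D$, $\tau_0=\int b/D$, and

$$
S=\overline{\rho^2}-Tc_0,\qquad A_0=-T(2\tau_0+B'c_0+B_6Tc_0^2).\tag{8}
$$

Define $m_*>0$ and $\lambda$ by

$$
B'm_*+\tfrac43B_6m_*^3=\gamma T,\qquad\lambda=B'm_*/\gamma T,\tag{9}
$$

and, for $y\ge0$,

$$
P_a(y)=ay-y^{3/2}+\tfrac12\lambda y^2+\tfrac14(1-\lambda)y^3 .\tag{10}
$$

Let $f(A)$ be the limit of the free energy per site along any convergent subsequence $N\to\infty$. It is concave, and $f'(A)$ is the limiting mean of $\overline{\rho^2}$ wherever it exists. Write $L=\ln(1/T)$.

**Theorem.** Fix $J_i$, $C$, $K$ and $B_6$, with $\det e^*\ne0$. There is a $p>0$ such that (a) and (b) hold as $T\to0$, uniformly in either of the ranges

- (i) $B_6=0$ and $TL^p\le B'\le L^{-p}$;
- (ii) $B_6>0$ and $-T^{2/3}\le B'\le T^{1/2}$.

(a) Put $A=A_0+a\gamma Tm_*$, with $a$ in a fixed bounded interval, and $y=S/m_*^2$. Given $\delta>0$ and $T$ small enough,
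$$y\ge-\delta\quad\text{and}\quad P_a(\max(y,0))\le\min P_a+\delta,$$
except with a probability that is exponentially small in $N$.

(b) The derivative $f'$ is discontinuous at a point $A_c$, and

$$
A_c-A_0=[1+o(1)]\,\frac{3-\lambda}{4}\,\gamma Tm_*,\qquad f'(A_c^-)-f'(A_c^+)=[1+o(1)]\,m_*^2 .\tag{11}
$$

(c) For $B_6=0$ and small $T$, $f'$ is also discontinuous whenever $0<B'<TL^p$.

## III. FLUCTUATIONS

This section proves the theorem. The symbols $\lesssim$ and $O(\cdot)$ hide a constant times a fixed power of $L$. Both depend only on $J_i$, $C$, $K$ and $B_6$. The limit $N\to\infty$ is taken first, and sums over wave vectors are written as integrals. For random fields, $\langle f,h\rangle=\mathbb E(f,h)$ and $\|f\|_n^n=\mathbb E\,\overline{|f|^n}$.

A trial scale $m$ is chosen in the interval $m_0\equiv TL^{p_0}\le m\le1$, and

$$
\varepsilon=(T/m)^{1/5},\qquad\kappa=\varepsilon m,\qquad M=m/\sqrt T .\tag{12}
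$$

Thus $T=\varepsilon^5m=\varepsilon^4\kappa$. The exponent $p_0$ is taken so large that $\varepsilon$ times each of the finitely many hidden factors tends to zero. The exponent $p$ is chosen afterwards.

### A. Second-order terms

For small $T$ one has $b(q)\ge b_-\equiv w_-/2$ at all $q\ne0$. Let $\theta$ rise smoothly from 0 on $[0,\frac12]$ to 1 on $[1,\infty)$, and put
$$\beta(q)=b_-+[b(q)-b_-]\,\theta(|q|/\kappa).$$
Then $b_-\le\beta\le b$ for $q\ne0$, with $\beta=b$ for $|q|\ge\kappa$. Each of the $O(1)$ dyadic shells $|q|\approx2^{-j}$ contributes a kernel of bounded $\ell^1$ norm and range $2^j$. The real-space kernel of $\beta$ therefore obeys

$$
\sum_r|\beta_r|\lesssim1,\qquad\sum_r|r||\beta_r|\lesssim\kappa^{-1}.\tag{13}
$$

Let $\Pi$ be the projection on the modes $|k|>\kappa$, and define

$$
G(k)=\frac{\mathbf 1_{|k|>\kappa}}{D(k)+4m^2b(k)},\quad c=\int G,\quad\Sigma(k)=\int_{k'}\beta(k+k')G(k'),\quad\tau=\Sigma(0).\tag{14}
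$$

Since $|\beta(k+k')-\beta(k')|\lesssim\min(1,|k|/|k'|)$,

$$
|\Sigma(k)-\tau|\lesssim|k| .\tag{15}
$$

### B. Fourth-order terms

Let $W_t$, $0\le t\le1$, be a Brownian motion of covariance $tG$, and put $W=W_1$. Wick ordering with respect to $G$ gives

$$
\begin{aligned}
\mathcal V(\phi)&\equiv\tfrac12T\big(\phi^2-c,\beta(\phi^2-c)\big)-2T\tau\,\overline{(\phi^2-c)}\\
&=Tg_1+\tfrac12T:\!(\phi^2,\beta\phi^2)\!:+\,2T:\!(\phi,(\Sigma-\tau)\phi)\!:,
\end{aligned}\tag{16}
$$

with $g_1=\int\Sigma G$. The gradient of $\mathcal V$ at $W$ is $T\Gamma$, where $\Gamma=2W\beta(W^2-c)-4\tau W$. The martingale $\Gamma_t=\mathbb E(\Gamma|W_t)$ is the same Wick polynomial evaluated on $W_t$. Following Ref. 13, the Gaussian field is corrected by writing

$$
Y=G\int_0^1\Gamma_t\,dt,\qquad X=W-TY,\qquad g_2=\tfrac12\int_0^1\langle\Gamma_t,G\Gamma_t\rangle dt=\tfrac12\langle\Gamma,Y\rangle .\tag{17}
$$

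The field $X$ is stationary, and $\Pi X=X$. Put $c_X=\mathbb EX^2$, $\chi=X^2-c_X$ and $\xi^r_x=X_xX_{x+r}-G_r$. In the norm $\|f\|_-^2=\langle f,(D+\kappa^2)^{-1}f\rangle$, the following bounds hold:

$$\|X\|_-\lesssim\kappa^{-1/2},\tag{18a}$$
$$\|\xi^r\|_-\lesssim1\quad\text{uniformly in }r,\tag{18b}$$
$$\|2X\beta\chi-4\tau X-\Pi\Gamma\|_-\lesssim\kappa^{1/2},\tag{18c}$$
$$\mathbb E\,\mathcal V(X)=Tg_1-2T^2g_2+O(T^3).\tag{18d}$$

The zero mode of (18b) gives $|\mathbb E\xi^r|\lesssim\kappa$. In particular $|c_X-c|\lesssim\kappa$ and $\|\chi\|_-\lesssim1$.

#### 1. Spectral bounds

One has $G*G\lesssim(|k|+\kappa)^{-1}$ and $G*G*G\lesssim1$. With (15), the spectral density of $\Gamma_t$ is therefore $O(1)$. It follows that $\|Y\|_-^2\lesssim\kappa^{-3}$ and $\|(1-\Pi)\Gamma\|_-^2\lesssim\kappa$. Since $\|W\|_-^2\lesssim\kappa^{-1}$ and $T\le\kappa$, (18a) is established.

#### 2. Power counting

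By Wick's theorem, the remaining quantities are finite sums of connected graphs. Every line is bounded by $(|k|+\kappa)^{-2}$, including the line $(D+\kappa^2)^{-1}$ that closes a squared norm. Vertices with three or four legs carry bounded factors, and those with two legs carry the factor (15). No line joins a vertex to itself, because of the Wick ordering in (16) and the subtraction of $G_r$.

Suppose that such a graph has $n$ vertices with two or four legs and $n_3\in\{0,2\}$ vertices with three. Then its value is

$$
O(\kappa^\omega),\qquad\omega=3-n-\tfrac32n_3,\qquad\text{provided that }\omega\le0.\tag{19}
$$

This follows from the usual decomposition into scales [15]. Confine each line to a shell $|k|+\kappa\approx2^j\kappa$, which can be done in $O(1)$ ways. Choose a spanning tree from the lines of highest $j$ downward, and integrate over the momenta of the other lines. The result is bounded by $\kappa^\omega\prod_{i\ge1}\prod_h2^{\omega(h)}$, where $h$ runs over the connected components formed by the lines with $j\ge i$. For a component with $E$ external legs,

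$$
\omega(h)=3(\text{loops})-2(\text{lines})+(\text{two-leg vertices})=3-n(h)-\tfrac32n_3(h)-\tfrac12E .
$$

Each $h$ has at least two vertices. If it is not the whole graph, then $E\ge2$ when $n_3(h)$ is even and $E\ge1$ when $n_3(h)=1$. Hence $\omega(h)\le0$ in every case, which proves (19).

#### 3. The remaining bounds

The graphs of $\|\xi^r\|_-^2$ have $n_3=2$ and a prefactor $T^n$. They are $O((T/\kappa)^n)$, giving (18b).

The terms of $\mathbb E\mathcal V(W-TY)$ of order zero and one in $Y$ are those displayed in (18d). The others have $n\ge3$ and are $O(T^n\kappa^{3-n})=O(T^3)$.

The graphs of $\|\mathcal V'(X)/T-\Gamma\|_-^2$ have $n\ge4$ and a prefactor $T^{n-2}$, so that they are $O(T^2/\kappa)=O(\kappa)$. The field in (18c) differs from $\mathcal V'(X)/T-\Gamma$ by $(1-\Pi)\Gamma-2b_-(c_X-c)X$, whose norm is also $O(\kappa^{1/2})$.

### C. Variational formula

Put $R_m=M^2+c_X$ and consider

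$$
\mathcal H_m=\tfrac12(\phi,D\phi)+\tfrac12T\big(\phi^2-R_m,\beta(\phi^2-R_m)\big)-2T\tau(R-R_m).\tag{20}
$$

Write $\phi=\psi+\eta$ with $\eta=\Pi\phi$, and hold $\psi$ fixed. The Boué–Dupuis formula [16] applies to any functional $\Theta(W)$ such that $\Theta$ and $e^{-\Theta}$ are integrable [17]. For the polynomials used here, which are bounded below, it reads

$$
-\frac1N\ln\int d\eta\,e^{-N\mathcal H_m}=f_G+\inf_u\mathbb E\Big[\mathcal H_m(\psi+\eta)-\tfrac12(\eta,G^{-1}\eta)+\tfrac12\int_0^1(u_t,u_t)dt\Big].\tag{21}
$$

On the right, $\eta=W+G^{1/2}\int_0^1u_tdt$, the infimum is over adapted drifts in the range of $\Pi$, and $f_G=\frac12\int_{|k|>\kappa}\ln[(D+4m^2b)/2\pi]$. Only drifts of finite cost need be considered.

Substitute $u_t=u_t'-TG^{1/2}\Gamma_t$, and put

$$
\zeta=G^{1/2}\int_0^1u'_tdt,\qquad Z=\psi+\zeta,\qquad U=Z^2-M^2 .
$$

Then $\phi=X+Z$ and $\phi^2-R_m=U+2ZX+\chi$. The martingale property and the Schwarz inequality give

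$$
\tfrac12\int_0^1\langle u_t,u_t\rangle dt\ge\tfrac12\langle\zeta,G^{-1}\zeta\rangle-T\langle Z,\Pi\Gamma\rangle+T^2g_2,\tag{22}
$$

with equality when $u'=0$. On inserting (22) and expanding, the expectation in (21) becomes

$$
\tfrac12\langle Z,DZ\rangle+\tfrac12T\langle U,\beta U\rangle+I_0+I_1+I_2+I_3,\tag{23}
$$

where, with $Z_{+r}$ the translate of $Z$,

$$
\begin{aligned}
I_0&=\tfrac12T\langle\chi,\beta\chi\rangle+T^2g_2-2m^2(\langle X,\beta X\rangle-\tau),\\
I_1&=T\langle Z,\,2X\beta\chi-4\tau X-\Pi\Gamma\rangle,\\
I_2&=T\langle Z^2,\beta\chi\rangle+2T\sum_r\beta_r\langle ZZ_{+r},\xi^r\rangle+2T\langle Z,(\Sigma-\tau)Z\rangle,\\
I_3&=2T\langle X,\mathcal N\rangle,\qquad\mathcal N=Z\beta U-2M^2\beta Z .
\end{aligned}
$$

The first two terms of (23) lie between fixed positive multiples of $Q=\|\nabla Z\|_2^2+T\|U\|_2^2$. It is convenient to put $z=1+Q/m^3$. Since $\|Z\|_4^2\le M^2+\|U\|_2$,

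$$
\|\nabla Z\|_2\le m^{3/2}z^{1/2},\qquad T\|Z\|_4^2\le2m^2z^{1/2}.
$$

#### 1. Terms linear and quadratic in $Z$

A Gaussian polynomial of degree $j$ satisfies $\|\cdot\|_n\le n^{j/2}\|\cdot\|_2$ for $n\ge2$ [18]. For a stationary polynomial field $f$, write $f=(D+\kappa^2)h$, sum by parts, and use Hölder's inequality. For any field $\tilde f$ this gives

$$
|\langle\tilde f,f\rangle|\lesssim\|f\|_-\big(\kappa\|\tilde f\|_{4/3}+\|\nabla\tilde f\|_{4/3}\big).\tag{24}
$$

Together with (13), (15) and (18), this yields

$$
\begin{aligned}
|I_1|&\lesssim T\kappa^{1/2}(\kappa\|Z\|_4+\|\nabla Z\|_2)\lesssim\varepsilon^4m^3z^{1/2},\\
|I_2|&\lesssim T\kappa\|Z\|_4^2+T\|Z\|_4\|\nabla Z\|_2\lesssim\varepsilon m^3z^{3/4}.
\end{aligned}
$$

#### 2. The cubic term

The two parts of $I_3$ are separately too large. They cancel to first order about both $Z=M$ and $Z=-M$, and the following identity expresses this without reference to the sign:

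$$
\nabla_i\mathcal N_x=\sum_r\beta_r\Big\{(\nabla_iZ)_xU_{x+r+\hat\imath}+(\nabla_iZ)_{x+r}\big[Z_xZ_{x+r}+Z_xZ_{x+r+\hat\imath}-2M^2\big]\Big\}.\tag{25}
$$

For any two sites $x$ and $x'$,

$$
|Z_xZ_{x'}-M^2|\le2M|Z_x-Z_{x'}|+2|U_x|+2|U_{x'}| .
$$

To see this, use $2(Z_xZ_{x'}-M^2)=U_x+U_{x'}-(Z_x-Z_{x'})^2$. If $|Z_x|+|Z_{x'}|\le4M$, the square is at most $4M|Z_x-Z_{x'}|$. Otherwise it is at most $\frac83(U_x+U_{x'})$. Equations (13) and (25) now give

$$
\|\nabla\mathcal N\|_1\lesssim\|\nabla Z\|_2\|U\|_2+M\kappa^{-1}\|\nabla Z\|_2^2 .
$$

Because $\Pi X=X$, one can write $X=Dh$ with $\|\nabla h\|_2\lesssim\kappa^{-1/2}$. The moment bound above, with $n\approx L$, splits $\nabla h$ into a part that is $O(\kappa^{-1/2})$ everywhere and a remainder of $L^4$ norm below $T^{10}$. Summation by parts then gives

$$
|I_3|\lesssim T\kappa^{-1/2}\|\nabla\mathcal N\|_1+T^{11}(\|Z\|_4+M)^3\lesssim(\varepsilon^2+\varepsilon)Q+T^9m^3z^{3/4}.
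$$

Altogether, uniformly in $\psi$ and in the drift,

$$
|I_1|+|I_2|+|I_3|\lesssim\varepsilon(m^3+Q).\tag{26}
$$

#### 3. The constant term

From (16), (18d) and $|\mathbb E\xi^r|\lesssim\kappa$,

$$
I_0=Tg_1-T^2g_2+2T\tau(c_X-c)+O(\varepsilon m^3).
$$

Let $\Sigma_0$, $g_1^0$ and $g_2^0$ be the quantities obtained on replacing $G$ by $G_0=1/D$ and $\beta$ by $b$. They are finite and independent of $m$. As in (15), $|\Sigma_0(k)-\tau_0|\le\text{const}\times|k|\ln(10/|k|)$. The bound $|G-G_0|\lesssim\min(k^{-2},m^2k^{-4})$ shows that $c-c_0$, $\tau-\tau_0$ and $\sup|\Sigma-\Sigma_0|$ are all $O(m)$.

The constant $g_1$ is quadratic in $G$. Replacing $\beta$ by $b$ changes it by $O(\kappa^2)$, and so

$$
g_1=g_1^0+2\int\Sigma_0(G-G_0)+O(m^2)=g_1^0+2\tau_0(c-c_0)+O(m^2).
$$

The constant $g_2$ consists of graphs with four lines joining two vertices, together with a multiple of $\int(\Sigma-\tau)^2G^2$. In the former, replacing one line by $G_0$ costs $\int|G-G_0|\,G_0*G_0*G_0=O(m)$. Replacing $\beta$ by $b$ costs $\int_{|q|<\kappa}(G_0*G_0)^2=O(\kappa)$. In the latter, the bounds on $\Sigma$ and $\Sigma_0$ give a change $O(m)$. Hence $g_2=g_2^0+O(m)$.

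Finally, put $f_0=\frac12\int\ln(D/2\pi)$. The identity

$$
\frac12\int_0^\infty\frac{k^2dk}{2\pi^2}\Big[\ln\Big(1+\frac{\mu^2}{k^2}\Big)-\frac{\mu^2}{k^2}\Big]=-\frac{\mu^3}{12\pi},
$$

applied in each direction with $\mu^2=4m^2w_0$, gives

$$
f_G=f_0+2m^2\tau_0-\gamma m^3+O(\kappa^3+m^4+|B'|m^3).
$$

The three errors come, respectively, from the modes $|k|\le\kappa$, from lattice corrections to $D$ and $w$, and from the difference $b-w$.

Define $\Phi_0=f_0+Tg_1^0-T^2g_2^0$ and $\mathcal E_m=(\varepsilon+m+|B'|)m^3$. Collecting terms,

$$
f_G+I_0=\Phi_m+O(\mathcal E_m),\qquad\Phi_m\equiv\Phi_0+2T\tau_0(R_m-c_0)-\gamma m^3 .\tag{27}
$$

### D. Bounds on the free energy

With $R=c_0+S/T$, introduce the polynomial

$$
\begin{aligned}
F_0(S)&=\Phi_0+2\tau_0S+AR+\tfrac12TB'R^2+\tfrac13T^2B_6R^3\\
&=F_0(0)+T^{-1}\big[(A-A_0)S+(\tfrac12B'+B_6Tc_0)S^2+\tfrac13B_6S^3\big].
\end{aligned}\tag{28}
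$$

#### 1. Upper bound

Take $u'=0$. Let $\psi$ be a constant plus $T^{10}$ times the low-mode part of an independent unit white noise, with the constant fixed by $\mathbb E\psi^2=M^2$. Apply the Gibbs variational principle to $\psi$, whose entropy per site is $O(\kappa^3)$. Then apply (21), with $\mathcal H$ in place of $\mathcal H_m$, to $\eta$.

In this state $Z=\psi$, $Q=O(T^{20})$ and $\mathbb ER=R_m$. The difference $b-\beta$ is supported on $|q|\le\kappa$, where $X$ has no modes. There $\phi^2-R_m$ reduces to $\chi$, up to terms $O(T^9)$, and the contribution is $O(T\kappa^2)$. Also $\mathbb E\phi^6=R_m^3+O(1+M^4)$. Equations (23), (26) and (27) therefore give, for every $A$,

$$
-\frac1N\ln\int d\phi\,e^{-N\mathcal H}\le F_0(S_m)-\gamma m^3+O(\mathcal E_m+B_6T^2),\tag{29}
$$

where $S_m=T(R_m-c_0)=m^2[1+O(\varepsilon^5)]$.

#### 2. Lower bound

Put $\mathcal H_0=\frac12(\phi,D\phi)+\frac12T(\phi^2-R,b(\phi^2-R))$. Define $\Psi(S)$ by requiring that $\Phi_0+2\tau_0S+\Psi(S)$ be the lower limit of $-N^{-1}\ln\int e^{-N\mathcal H_0}d\phi$ over a thin shell of given $S$. The width of the shell tends to zero after $N\to\infty$. Since $\overline{\phi^6}\ge R^3$, the full weight of such a shell is at most $\exp\{-N[F_0(S)+\Psi(S)-o(1)]\}$. Any compact set of values of $S$ is covered by finitely many shells.

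With $\Delta=R-R_m$, the properties of $\beta$ give

$$
\mathcal H_0\ge\mathcal H_m+2T\tau\Delta-\tfrac12Tb_-\Delta^2 .
$$

Now add $\sigma\Delta$ to $\mathcal H_m$, with $\sigma\ge0$. This adds to (23) the amount

$$
\sigma(\mathbb E\overline U+2\langle Z,X\rangle)\ge-\sigma M^2-O(\sigma\kappa^{-1/2}\|\nabla Z\|_2).
$$

The positive terms of (23) absorb the $Q$ in (26). They also absorb the last term above, at a cost $O(\sigma^2/\kappa)$. For $S\le2$ the field $\psi$ lies in a ball of dimension $O(\kappa^3N)$ and volume $e^{O(\kappa^3N)}$. Integration over this ball gives

$$
\Psi(S)\ge-\gamma m^3-\sigma(\Delta+M^2)-O\big(\mathcal E_m+\sigma^2/\kappa+T\Delta^2\big).\tag{30}
$$

Here $\Delta=S/T-M^2+O(m)$, and $m$ and $\sigma$ remain to be chosen.

For $m_0^2\le S\le1$, take $m^2=S$ and $\sigma=0$, so that $\Delta=O(m)$. For $S\le m_0^2$, take $m=m_0$. In this case put $\sigma=0$ if $S\ge-3m_0^2$, and $\sigma=|S|/\varepsilon$ otherwise. The latter choice gains at least $S^2/(2\varepsilon T)$ and loses only $O(S^2/T)$. The results are

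$$
\Psi(S)\ge-\gamma S^{3/2}-O(\mathcal E_{\sqrt S}),\qquad m_0^2\le S\le1,\tag{31a}
$$
$$
\Psi(S)\ge S^2/T-O(m_0^4/T),\qquad S\le m_0^2 .\tag{31b}
$$

For $S\ge1$ it suffices to drop the quartic part of $\mathcal H_0$ and to use
$$\int e^{-N[(\phi,D\phi)/2+TR]}d\phi\le e^{-Nf_0}.$$
The weight of this whole region is then at most $\exp\{-N\inf_{S\ge1}[F_0(S)-O(S)]\}$. In ranges (i) and (ii), with $A$ as in the theorem, the infimum exceeds $F_0(0)+1$. The region is therefore negligible in comparison with (29).

### E. The discontinuity

In range (i), $\gamma TL^p\le m_*\le\gamma L^{-p}$. In range (ii), $m_*$ lies between constant multiples of $T^{1/2}$ and $T^{1/3}$. In both, $\lambda\le1$ and $\lambda$ is bounded below. Choose $p$ so large that $m_*$, $|B'|$ and $m_0^4/(Tm_*^3)$ tend to zero when multiplied by the hidden factors. The term $O(B_6T^2)$ in (29) is $o(m_*^3)$.

Subtract $F_0(0)$, divide by $\gamma m_*^3$, and put $S=m_*^2y$. The bounds then take the following form.

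- Equation (29), with $m=\max(m_*\sqrt y,m_0)$, is $P_a(y)+o(1)$ for bounded $y\ge0$.
- In the range of (31a), $F_0+\Psi$ is at least $P_a(y)-o(1)(1+y^2)$.
- In the range of (31b), $F_0+\Psi$ is at least $ay+(m_*/2\gamma T)y^2-o(1)$, where $m_*/T\to\infty$. The sixth-order contributions to (28) are nonnegative here, because $S\ge-Tc_0$.

Since $P_a$ grows at least quadratically, comparison of these bounds proves (a).

The function $P_a(y)/y$ is strictly convex on $y>0$, with its minimum at $y=1$, where it equals $a-a_c$ with $a_c=(3-\lambda)/4$. In particular $P_a(y)-yP_a(1)$ is positive on $0<y<1$ and independent of $a$. By (a), any fixed closed subinterval of $(0,1)$ is therefore excluded, for all $a$ considered, once $T$ is small. Moreover $y$ is close to 0 when $a$ is slightly above $a_c$, and close to 1 when $a$ is slightly below it.

Wherever the concave function $f$ is differentiable, $\overline{\rho^2}$ is concentrated at $f'(A)$, by the exponential Chebyshev inequality. The monotone function $f'$ must then jump across the excluded interval. This proves (b).

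For (c), take $m_1=L^{-2p}$, so that $B'm_1^4/T=o(m_1^3)$. Average (29) at $m=m_0$ and $m=m_1$, with weights chosen to make the mean value of $S$ equal to $ym_1^2$, where $\frac13\le y\le\frac23$. The terms containing $A$ cancel in the comparison with (31a), and the average is lower by $[\gamma(y-y^{3/2})+o(1)]m_1^3$. These values of $S$ are thus excluded for every $A$. As $A$ runs from $-\infty$ to $\infty$, $f'$ decreases from $\infty$ to 0, and so it again has a jump. This completes the proof.

## IV. ELASTIC ANOMALIES

### A. Thermal expansion and elastic constants

The mean strain is exactly $-e^*(S+Tc_0)$, with $S$ replaced by its mean. In range (i), the theorem gives, to leading order,

$$
e_\mu(A_c^-)-e_\mu(A_c^+)=-\sum_\nu s_{\mu\nu}K_\nu\Big(\frac{\gamma T}{B'}\Big)^2,\qquad A_c-A_0=\frac{\gamma^2T^2}{2B'} .\tag{32}
$$

Landau theory predicts no jump at all in this range. Below $A_c$, on the scale of $A$ used in the theorem, minimization of (10) replaces the Landau equation of state by

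$$
\sqrt S=\frac{3\gamma T+\sqrt{9\gamma^2T^2-16B'(A-A_0)}}{4B'} .\tag{33}
$$

An applied stress $\Sigma^{\rm ext}$ shifts $A$ by $e^*\cdot\Sigma^{\rm ext}$. The slope of the limiting curve (33) at the transition therefore corresponds to an excess compliance

$$
\Delta s_{\mu\nu}=4\,e^*_\mu e^*_\nu/B'.\tag{34}
$$

This is four times the Landau value, for every elastic anisotropy.

At the Landau tricritical point, $B'=0$ with $B_6>0$, the jump remains finite:

$$
e_\mu(A_c^-)-e_\mu(A_c^+)=-[1+o(1)]\sum_\nu s_{\mu\nu}K_\nu\Big(\frac{3\gamma T}{4B_6}\Big)^{2/3}.\tag{35}
$$

Equations (9) and (11) describe the crossover between (32) and (35), which takes place at $B'\sim T^{2/3}$.

### B. Application to CuGeO₃

In an orthorhombic crystal $e^*$ is diagonal, and its entries are proportional to the anomalies in the expansion coefficients. The values from Ref. 1, as quoted in Ref. 2, are $1.3$, $-2.3$ and $-0.4\times10^{-5}/\mathrm K$ along $a$, $b$ and $c$. None vanishes, so the condition $\det e^*\ne0$ is met. The bound (5) is set by the $c$-axis strain.

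The fit of Ref. 2 gives $(B-B')/B\sim10^{-3}$, which places the material far outside ranges (i) and (ii). The theorem thus does not predict a measurable jump for those parameters. It concerns the alternative proposal that $B'$ is nearly zero. Within the model, and for weak fluctuations, that proposal leads to a discontinuous strain and not to a tricritical point. This conclusion does not depend on any fitted value.

## V. CONCLUSIONS

The condition $B'>0$ does not guarantee a continuous transition in a three-dimensional solid. Shear rigidity gives nonuniform fluctuations of $\rho^2$ a stiffness that the uniform mode lacks. Their free energy is then a concave function of $\overline{\rho^2}$, and by (5) phase separation cannot remove the concavity. The resulting first-order region extends to $B'=|\ln T|^{-p}$, which is wider than any power of $T$. The nearest-neighbor $\phi^4$ model, which can have the same Landau function but has no elastic forces, is known by contrast to have zero magnetization at its critical point [19].

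Several questions are not settled here. The theorem establishes the thermodynamic discontinuity, but not long-range order in the sign of $\rho$. The case $\det e^*=0$, in which (5) may fail, is excluded, and the amplitude dependence of $K_\mu$ considered in Ref. 2 has been omitted. When $B'$ is of order one, the parameter $T/m_*$ is no longer small. The very weak discontinuity expected there [5–7] depends on the divergence of the three-dimensional Ising specific heat and remains unproved.
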